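\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remarkb}{Remark}
\newtheorem{openq}{Open question}
\newproof{proof}{Proof}

\newcommand{\lin}{\mathit{lin}}
\newcommand{\cont}{\mathit{cont}}
\newcommand{\Ext}{\mathit{Ext}}

\begin{document}

\title{A Short Proof that Linearity is Strictly More Powerful than Contiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contiguity and linearity count the intervals needed to describe the neighbourhoods of a graph, using one vertex order in the first case and one order per interval in the second. Crespelle, Le, Perrot and Phan proved that the ratio of contiguity to linearity is unbounded, by constructing $n$-vertex graphs for which it is $\Theta(\log\log n)$. We give a two-paragraph proof with a larger ratio: the rook's graph on $n$ vertices has linearity at most $2$ and contiguity exactly $\sqrt n$. We also give a short proof of the result on which their argument rests, the tight $O(\log n/\log\log n)$ bound on the linearity of cographs.
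\end{abstract}

\maketitle

\section{Introduction}

A data structure for a large graph should take little space and should list the neighbours of any vertex quickly. Intervals serve both purposes. Once an order on the vertices is stored, a set of consecutive vertices is described by its two ends and can be read in time proportional to its size.

Two parameters measure how well this works for a graph $G$. The \emph{contiguity} $\cont(G)$ is the number of intervals per neighbourhood that are needed when all of them are taken in a single order. The \emph{linearity} $\lin(G)$ is the number needed when $k$ orders are stored and each neighbourhood takes one interval in each. In both cases, $k$ intervals per vertex cost $\Theta(kn)$ integers for a graph on $n$ vertices. Since the $k$ orders may coincide, $\lin(G)\leq\cont(G)$.

Crespelle, Le, Perrot and Phan~\cite{CLPP} proved that no converse inequality holds, even up to a constant factor. The purpose of this paper is to show that their theorem has a very simple explanation. A rook on a chessboard controls one row and one column. These are two intervals if the board is stored once by rows and once by columns. But if the squares are listed in a single order, then every step enters a new row or a new column, and so opens a new interval for almost all the rooks standing on it.

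\medskip
\noindent\textbf{Related work.}
Contiguity was studied for $0$--$1$ matrices in~\cite{GGKS}, and linearity was introduced in~\cite{CG09}. Crespelle and Gambette~\cite{CG14} proved that the largest contiguity of an $n$-vertex cograph is $\Theta(\log n)$ and that the largest linearity is $\Omega(\log n/\log\log n)$. The separation in~\cite{CLPP} comes from combining their results with a matching upper bound on the linearity of cographs. That bound is obtained by a two-stage induction on the largest ``double factorial tree'' contained as a minor in the cotree. We know of no other proof of either the separation or the upper bound.

Contiguity is also, up to a constant factor, the crossing number of spanning paths from range searching~\cite{Wel88,CW89}; see~\cite{BDSZ} for this connection. The double counting that we use to bound contiguity from below is classical in that area, where grids are the usual example for a $\sqrt n$ lower bound. For graphs, it appears in~\cite[Theorem~6]{AAALZ} and in~\cite{CMY}. What we add is that it applies to graphs of linearity at most $2$.

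\medskip
\noindent\textbf{Our results.}
Theorem~\ref{th:sep} is the main theorem of~\cite{CLPP}, with ratio $\sqrt n/2$ in place of $\Theta(\log\log n)$. Its whole proof is Lemma~\ref{lem:rook}, which uses only the definitions. The same argument in higher dimension gives a ratio $n^{1-o(1)}$. This answers the question of~\cite{CLPP} whether the ratio can grow faster than $\log\log n$.

Cographs are thus not needed for the separation. As the bound on their linearity is of independent interest, we also give a simpler proof of it, and recover the separation within that class (Theorem~\ref{th:cograph}). We keep two ideas of~\cite{CLPP}: the orders of Remark~\ref{rem:order}, and the reuse inside a subtree of the orders that it does not need for its outside neighbours. Minors, ranks, path partitions and the two stages are replaced by one induction on the number of vertices.

\medskip
\noindent\textbf{Outline of the paper.}
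Section~\ref{sec:prel} contains the definitions. Sections~\ref{sec:rook} and~\ref{sec:cograph} are independent of each other and treat rook's graphs and cographs respectively. Section~\ref{sec:main} deduces the two theorems.

\section{Preliminaries}\label{sec:prel}

Graphs are finite, simple and undirected, and $n$ denotes the number of vertices. The closed neighbourhood $N[x]$ consists of $x$ and its neighbours, and $G[X]$ is the subgraph induced by $X$. An \emph{interval} of a linear order is a set of consecutive elements, possibly empty. In a rooted tree, every node counts among its own ancestors.

\subsection{Contiguity and linearity}

As in~\cite{CLPP}, we work with closed neighbourhoods.

\begin{definition}[Contiguity]
The \emph{contiguity} $\cont(G)$ is the least $k$ for which there is an order on the vertices of $G$ in which every $N[x]$ is a union of at most $k$ intervals.
\end{definition}

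\begin{definition}[Linearity]
A \emph{$p$-line-model} of $G$ is a list of orders $\sigma_1,\dots,\sigma_p$ on its vertices such that every $N[x]$ can be written as $I_1\cup\dots\cup I_p$, with $I_i$ an interval of $\sigma_i$. The \emph{linearity} $\lin(G)$ is the least $p$ for which such a model exists.
\end{definition}

Allowing empty intervals changes nothing, as they can be replaced by $\{x\}$. Orders can always be added to a model, and a model of $G$ restricts to a model of any induced subgraph.

\subsection{Cographs}

This subsection is not needed for Theorem~\ref{th:sep}. A \emph{cograph}~\cite{CLS} is a graph built from single vertices by disjoint unions and complete joins. Recording these operations, on two graphs at a time, gives a \emph{binary cotree}. Its leaves are the vertices, and each internal node has two children and is labelled \emph{parallel} (union) or \emph{series} (join). Two vertices are adjacent exactly when their least common ancestor is a series node.

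Let $V_u$ be the set of leaves below a node $u$. It induces a cograph, and all its vertices have the same set $\Ext(u)$ of neighbours outside $V_u$. If $u$ has parent $t$ and sibling $u'$, then
\begin{equation}\label{eq:ext}
\Ext(u)=\begin{cases}\Ext(t)\cup V_{u'}&\text{if $t$ is a series node,}\\ \Ext(t)&\text{if $t$ is a parallel node.}\end{cases}
\end{equation}
A \emph{tree order} is obtained by choosing which child comes first at each internal node and reading the leaves from left to right. Every $V_u$ is an interval of every tree order.

\begin{remarkb}\label{rem:order}
For each node $z$, there is a tree order $\sigma(z)$ in which $\Ext(t)$ is an interval for all ancestors $t$ of $z$.
\end{remarkb}

Indeed, at each strict ancestor of $z$, put the child leading to $z$ first if that ancestor is a series node, and last otherwise. A vertex $y\notin V_t$ then comes after $V_t$ exactly when the least common ancestor of $y$ and $t$ is a series node. So $\Ext(t)$ is the set of all vertices that come after $V_t$.

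\subsection{Comparing the two encodings}

Following~\cite{CLPP}, an encoding scheme is \emph{at least as powerful} as another if, on all graphs, its size is at most a constant times the size of the other. It is \emph{strictly more powerful} if, in addition, the converse fails. Storing the orders and the ends of the intervals takes $(2\,\cont(G)+1)\,n$ integers for contiguity and $3\,\lin(G)\,n$ integers for linearity. Since $\lin(G)\leq\cont(G)$, this gives the following criterion.

\begin{remarkb}\label{rem:power}
Linearity is strictly more powerful than contiguity if and only if the ratio $\cont(G)/\lin(G)$ is unbounded.
\end{remarkb}

\section{Linearity and contiguity of a rook's graph}\label{sec:rook}

The vertices of the \emph{rook's graph} $R_h$ are the squares of an $h\times h$ board. Two distinct squares are adjacent when they share a row or a column, so $N[x]$ is the union of the row and the column of $x$.

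\begin{lemma}\label{lem:rook}
For every $h\geq1$, we have $\lin(R_h)\leq2$ and $\cont(R_h)=h$.
\end{lemma}

\begin{proof}
List the squares once row by row and once column by column. Rows are intervals of the first order and columns are intervals of the second, so $\lin(R_h)\leq2$. In the first order alone, $N[x]$ consists of one row and $h-1$ single squares, so $\cont(R_h)\leq h$.

Now take any order. Split every $N[x]$ into its maximal intervals, and count all these intervals according to their first square $v$. If $v$ comes just after $u$, then $v$ starts an interval of $N[x]$ exactly when $x\in N[v]\setminus N[u]$. The squares $u$ and $v$ lie in different rows or in different columns, say in different rows. Then $N[v]\setminus N[u]$ contains the $h-1$ squares of the row of $v$ that are not in the column of $u$. If $v$ is the first square of the order, it starts $|N[v]|=2h-1>h-1$ intervals. Hence there are more than $(h-1)h^2$ intervals in total, and one of the $h^2$ neighbourhoods has at least $h$ maximal intervals. Thus $\cont(R_h)\geq h$.\qed
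\end{proof}

\section{Linearity of a cograph and size of its cotree}\label{sec:cograph}

The next lemma replaces Lemma~2 of~\cite{CLPP}. We cut the cograph into blocks that are small enough for induction. Each block spends two orders on its outside neighbours and keeps all the other orders for its own edges.

\begin{lemma}\label{lem:upper}
For every $p\geq1$, a cograph with at most $p!$ vertices has linearity at most $2p-1$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=1$ being trivial. Let $p\geq2$, and let $G$ be a cograph with $(p-1)!<n\leq p!$. Fix a binary cotree of $G$ and call a node $u$ \emph{heavy} if $|V_u|>(p-1)!$. The root is heavy and the leaves are not. A \emph{block} is a set $V_w$ such that $w$ is not heavy but its parent is. The blocks partition the vertices of $G$.

Let $z_1,\dots,z_l$ be the heavy nodes with no heavy child. The sets $V_{z_i}$ are disjoint and have more than $(p-1)!$ vertices each, so $l<p$. Take $2p-1$ tree orders $\sigma_1,\dots,\sigma_{2p-1}$, with $\sigma_i=\sigma(z_i)$ for $i\leq l$ and the others arbitrary. For each block $V_w$, where $w$ has parent $t$ and sibling $w'$, we proceed as follows.

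\begin{itemize}
\item \emph{Outside the block.} Being heavy, $t$ is an ancestor of some $z_i$; fix such an $i$. By Remark~\ref{rem:order}, $\Ext(t)$ is an interval of $\sigma_i$, and we assign it to every $x\in V_w$. In $\sigma_{2p-1}$, we assign to $x$ the interval $V_{w'}$ if $t$ is a series node, and the empty interval otherwise. By~\eqref{eq:ext}, the union of these two intervals is $N[x]\setminus V_w$.

\item \emph{Inside the block.} By induction, $G[V_w]$ has a $(2p-3)$-line-model. There remain $2p-3$ orders besides $\sigma_i$ and $\sigma_{2p-1}$, and $V_w$ is an interval of each. We permute $V_w$ inside these orders so as to reproduce the model. This gives every $x\in V_w$ intervals whose union is $N[x]\cap V_w$.
\end{itemize}

Permuting the vertices inside one block does not affect the other blocks. It also preserves all intervals of the form $\Ext(t)$ or $V_{w'}$ used above, because these are unions of whole blocks. We therefore obtain a $(2p-1)$-line-model of $G$.\qed
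\end{proof}

The lower bounds for cographs are due to Crespelle and Gambette~\cite{CG09,CG14}. We include a version of their argument to keep the paper self-contained. Let $B(d,h)$ be the graph on the nodes of the complete $d$-ary tree of height $h$ in which each node is adjacent to its strict ancestors and descendants. For $d\geq2$, it has fewer than $d^{h+1}$ vertices. It is a cograph, since for $h\geq1$ it is the join of one vertex with $d$ disjoint copies of $B(d,h-1)$.

\begin{lemma}\label{lem:lower}
For every $h\geq1$, we have $\cont(B(3,h))>h$ and $\lin(B(2h+1,h))>h$.
\end{lemma}

\begin{proof}
Consider any $q$ orders on the vertices of $B(2q+1,h)$. We build a path $v_0,\dots,v_h$ from the root $v_0$ to a leaf. At most $2q$ vertices are next to $v_i$ in one of the orders, so $v_i$ has a child $v_{i+1}$ whose subtree contains none of them. Then no two vertices of $N[v_h]=\{v_0,\dots,v_h\}$ are consecutive in any of the orders, and $h+1$ intervals are needed to form this set. Take $q=1$ for the first inequality and $q=h$ for the second.\qed
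\end{proof}

\section{Main results}\label{sec:main}

We first obtain the main theorem of~\cite{CLPP} (Theorem~2 there), with a polynomial ratio.

\begin{theorem}\label{th:sep}
There are graphs $G_h$, $h\geq1$, on $n=h^2$ vertices such that $\cont(G_h)/\lin(G_h)\geq\sqrt n/2$. In particular, this ratio tends to infinity with $h$, and linearity is strictly more powerful than contiguity.
\end{theorem}

\begin{proof}
Take $G_h=R_h$ and apply Lemma~\ref{lem:rook} and Remark~\ref{rem:power}.\qed
\end{proof}

We next recover Theorem~1 of~\cite{CLPP}, together with the fact that cographs already separate the two parameters.

\begin{theorem}\label{th:cograph}
The largest linearity of a cograph on $n$ vertices is at least $(1-o(1))\log n/\log\log n$ and at most $(2+o(1))\log n/\log\log n$. Moreover, the cographs $B(3,h)$ satisfy $\cont/\lin=\Omega(\log\log n)$.
\end{theorem}

\begin{proof}
Let $p$ be the least integer with $p!\geq n$. Since $\log p!\sim p\log p$, we have $p\sim\log n/\log\log n$, and Lemma~\ref{lem:upper} gives the upper bound.

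Let $h$ be the largest integer with $(2h+1)^{h+1}\leq n$, so that again $h\sim\log n/\log\log n$. Adding isolated vertices to $B(2h+1,h)$ gives a cograph on $n$ vertices, whose linearity exceeds $h$ by Lemma~\ref{lem:lower}.

Finally, if $n$ is the number of vertices of $B(3,h)$, then its contiguity is at least $h+1>\log_3n$ by Lemma~\ref{lem:lower}, while its linearity is $O(\log n/\log\log n)$ by the upper bound.\qed
\end{proof}

\section{Perspectives}

Two orders can already do much better than one: the rook's graph is stored in at most $6n$ integers by linearity, against $(2\sqrt n+1)n$ by contiguity.

More orders widen the gap. For $h,d\geq2$, take the vertex set $\{1,\dots,h\}^d$, and make two distinct vertices adjacent when they agree in at least one coordinate. Sorting by each coordinate in turn gives a $d$-line-model. If $u_i\neq v_i$, then $N[v]\setminus N[u]$ contains the $(h-1)^{d-1}$ vertices $x$ such that $x_i=v_i$ and $x_j\neq u_j$ for all $j\neq i$. The count of Lemma~\ref{lem:rook} therefore shows that the contiguity is at least $(h-1)^{d-1}$. For $d=h$, we have $n=h^h$ and
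\[
\frac{\cont}{\lin}\geq\frac{(h-1)^{h-1}}{h}\geq\frac{n}{e\,h^2}=n^{1-o(1)}.
\]
As the ratio never exceeds $n$, this determines the exponent of the maximum gap asked for in~\cite[Open question~2]{CLPP}. We have not tried to optimise the lower-order factor.

For cographs, the two bounds of Theorem~\ref{th:cograph} differ by a factor of $2$, which comes from the two orders spent at each step of Lemma~\ref{lem:upper}.

\begin{openq}
Is the largest linearity of an $n$-vertex cograph asymptotic to $c\log n/\log\log n$ for some constant $c\in[1,2]$, and if so, for which?
\end{openq}

\end{document}
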